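# A bigraded lift of the Ozsváth–Szabó spectral sequence, and a counterexample to Baldwin's grading conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldwin proved that the pages of the spectral sequence from Khovanov homology to the Heegaard Floer homology of the branched double cover are homologically graded link invariants. He conjectured that they also inherit the quantum grading. We lift the spectral sequence to one of bigraded $\mathbb F_2[t]$-modules whose pages are link invariants. We then use the lift to show that the conjecture is false. The counterexamples are twisted band sums of the torus link $T(6,6)$ with its mirror image. For the same links, the anti-diagonal spectral sequence of Seidel and Smith does not collapse.

## 1. Introduction

We work over $\mathbb F=\mathbb Z/2$. Write $h$ and $q$ for the homological and quantum gradings, $\delta=q/2-h$, $O$ for the unknot, and $V=Kh(O)$.

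### Previous results

Ozsváth and Szabó [OS2] constructed a spectral sequence $(E^k(L),D^k)$ from the reduced Khovanov homology $E^2=\widetilde{Kh}(L)$ to $\widehat{HF}(-\Sigma(L))$. Baldwin [B, Theorem 7.1] proved that each page with $k\ge2$ is a link invariant as an $h$-graded vector space. Baldwin, Hedden and Lobb [BHL] proved that the pages are functorial. Lipshitz, Ozsváth and Thurston [LOT] gave a combinatorial model. These results do not control the quantum grading on the higher pages.

Call $L$ **$q$-homogeneous** if $D^2$ raises $q$ by $2$, $D^3$ raises the induced grading on $E^3$ by $4$, and so on. That is, each $D^k$ raises $q$ by $2k-2$, or equivalently lowers $\delta$ by $1$.

**Conjecture** (Baldwin [B, Conjecture 1.1]). *Every link is $q$-homogeneous.*

Greene observed that this holds for almost alternating links [B, Lemma 9.1]. Lobb and Zentner [LZ] showed that the higher differentials lower $\delta$ for pretzel knots. Szabó's combinatorial spectral sequence [Sz] has differentials of exactly the conjectured degrees, and has been conjectured to agree with that of Ozsváth and Szabó; see [Se, Sa].

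Separately, Seidel and Smith [SS], building on Manolescu [M], introduced the *anti-diagonal filtration* on the Heegaard Floer complex of a branched double cover. Tweedy [T1, T2] proved that it is a knot invariant and that its spectral sequence collapses for two-bridge knots. He also proposed comparing it with Baldwin's conjectural grading.

### New results

Let $\mathcal H(L)$ be the Floer homology over $\mathbb F[t]$ in which $t$ records intersections with the anti-diagonal (Section 2). The anti-diagonal spectral sequence collapses exactly when $\mathcal H(L)$ is torsion-free.

**Theorem A.** *For every oriented link $L$ there is a spectral sequence $(\mathcal E^k(L),d^k)$ of bigraded $\mathbb F[t]$-modules, where $t$ has bidegree $(h,q)=(0,4)$, with the following properties.*

1. *$\mathcal E^2(L)=Kh(L)\otimes\mathbb F[t]$, the differential $d^k$ has bidegree $(k,2k-2)$, and the sequence converges to $\mathcal H(L)$.*
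2. *For $k\geq2$, the bigraded complex $(\mathcal E^k(L),d^k)$ is an invariant of $L$.*
3. *Setting $t=1$ gives $(E^k(L)\otimes V,\ D^k\otimes1)$.*
4. *If $D^2,\dots,D^{k-1}$ have the conjectured degrees, then $D^k$ is a sum of components of $q$-degrees $2k-2-4j$ with $j\ge0$. In particular, $L$ is $q$-homogeneous if $\widetilde{Kh}(L)$ is supported in three consecutive $\delta$-gradings.*
5. *If $L$ is $q$-homogeneous, then $\mathcal H(L)$ is torsion-free.*

Baldwin's theorem is the specialization $t=1$ of part 2. Our main result shows that the variable $t$ cannot be removed.

Place a link $K$ in bridge position beside its mirror image. Join each bridge to its mirror image by a band, and put $N$ full twists in every band. Call the result $K_N$; Section 5 gives the precise diagram.

**Theorem B.** *Let $K=T(6,-6)$, in any bridge position. For all sufficiently large $|N|$, the module $\mathcal H(K_N)$ has torsion. Consequently:*

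* *$K_N$ is not $q$-homogeneous, so Baldwin's conjecture is false.*
* *The anti-diagonal spectral sequence of $K_N$ does not collapse.*
* *No isomorphism between the Szabó and Ozsváth–Szabó spectral sequences of $K_N$ preserves the quantum grading on $E^2$.*

These examples are links with several components, and we do not compute the least admissible $N$. We do not decide the conjecture for knots, or the weaker conjecture that Szabó's pages and the Ozsváth–Szabó pages have the same ranks.

The proof of Theorem B runs as follows. As $N\to\infty$, the Floer complex of $K_N$ approximates the endomorphism complex of the twisted Floer complex of $K$. If $\mathcal H(K_N)$ were torsion-free, the anti-diagonal filtration of $K$ would therefore split compatibly with the action of $H_1$. For $T(6,-6)$ we find an indecomposable summand on which the filtration is nontrivial.

## 2. Floer complexes weighted by the anti-diagonal

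### 2.1. Systems of curves

Let $p$ be a polynomial with $2n$ distinct roots, and put
$$S=\{y^2=p(x)\}\subset\mathbb C^2,\qquad \pi(x,y)=x,\qquad \tau(x,y)=(x,-y).$$
Joining the two ends of $S$ by a tube containing the basepoint $z$ gives a closed surface of genus $n$. We only count polygons that miss $z$, so we work in $\mathrm{Sym}^n(S)$. The *anti-diagonal* is the divisor
$$\nabla=\{s+\tau s+s_3+\dots+s_n\}\subset \mathrm{Sym}^n(S).$$

Fix a $\tau$-invariant primitive $\lambda$ of an area form on $S$. A *system* is an $n$-tuple of attaching curves that are exact for $\lambda$ and have pairwise disjoint images in $\mathbb C$. The torus of a system misses $\nabla$. Every periodic domain of a collection of systems has area zero, so all our multi-diagrams are weakly admissible. We make curves transverse by small exact isotopies without comment.

We use two kinds of systems.

* **Arc systems.** Take $n$ disjoint arcs joining the roots in pairs. Their preimages form a system. They are exact because $\tau$ reverses their orientations.
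* **Slides.** Let a disc $U$ contain two arcs $b,b'$ of an arc system and miss the others. Replace $\pi^{-1}(b')$ by a curve $\epsilon\subset\pi^{-1}(U\setminus b)$ that is isotopic there to a component of $\pi^{-1}(\partial U)$. Require $\epsilon$ to bisect the area of $\pi^{-1}(U)$, which makes it exact. This is a handleslide of $\pi^{-1}(b')$ over $\pi^{-1}(b)$. We allow slides in several disjoint discs.

Our almost complex structures are generic, close to the one induced from $S$, and equal to it near $\nabla$. The intersection number $\nabla(\phi)$ of a holomorphic polygon with $\nabla$ is then nonnegative. Count each polygon with weight $t^{\nabla(\phi)}$. This gives free $\mathbb F[t]$-complexes $CF(\boldsymbol\alpha,\boldsymbol\beta)$ and polygon maps between them. Setting $t=1$ recovers the usual hat theory.

### 2.2. Gradings

Following [M, SS], consider
$$\Omega=\prod_{i<j}(x_i-x_j)\ \frac{dx_1}{y_1}\wedge\dots\wedge\frac{dx_n}{y_n}.$$
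It descends to a holomorphic $n$-form on $\mathrm{Sym}^n(S)$ whose zero divisor is $\nabla$.

The phase of $\Omega$ has winding number zero on every loop in our tori. To see this, move one coordinate around its curve. On the preimage of an arc, parametrized so that $\tau$ acts by $s\mapsto-s$, the phase is an even function of $s$. A curve $\epsilon$ may be isotoped to a lift of $\partial U$. There $dx$, $y$ and the Vandermonde factor wind $1$, $2$ and $1$ times, for a total of $1-2+1=0$.

The tori can therefore be graded. We obtain a function $\delta$ on generators such that a disc $\phi$ from $\mathbf x$ to $\mathbf y$ has Maslov index
$$\mu(\phi)=\delta(\mathbf x)-\delta(\mathbf y)-2\nabla(\phi).\tag{2.1}$$
Put $\delta(t)=2$. Then the differential and the $H_1$-action have degree $-1$, and all polygon maps are homogeneous.

In a torsion $\mathrm{Spin}^c$ structure there is also the relative Maslov grading $m$, with $m(t)=0$. The difference
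$$\rho=\delta-m$$
is preserved by the differential, and $\rho(t)=2$.

### 2.3. The standard constructions with weights

**Lemma 2.1.** *The following hold over $\mathbb F[t]$, with homogeneous maps.*

*(a) Changes of analytic data, exact isotopies through systems, and slides induce homotopy equivalences.*

*(b) Suppose we are given disjoint triangles in $\mathbb C$ with vertices at roots, disjoint from the images of the remaining $\beta$-curves. Then the surgery exact triangle and the link surgery cube theorem [OS2, Theorem 4.1] hold for the triples of curves lying over their sides.*

*(c) The moves in (a) induce filtered equivalences of these cubes, provided $\beta$-slides take place away from the triangles.*

*Proof.* The unweighted proofs are in [OS1], [OS2, §4], [Ro] and [B, §5]. They have three inputs:

* the relations given by the ends of one-dimensional moduli spaces;
* polygon counts in model multi-diagrams, which contain curves from only one side of the Heegaard splitting;
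* the fact that the triangle map for a small translate is the nearest-point map plus terms of lower action.

The relations hold in each homotopy class separately, and $\nabla(\phi)$ is additive. So they hold with weights. It remains to check that the model polygons and the nearest-point triangles have weight $1$.

An isotopy is a sequence of small translations. For small translations and for surgery triples, the relevant domains are supported in subsurfaces $W_1,\dots,W_n$, one for each curve, with disjoint images in $\mathbb C$. Each $W_i$ is a thin annulus or the preimage of a neighborhood of a triangle. The holomorphic polygons lie in $W_1\times\dots\times W_n$, which misses $\nabla$.

For a slide, Moser's argument lets us move $\epsilon$ by an exact isotopy in $\pi^{-1}(U\setminus b)$ to the usual handleslide position. It then runs close to $\pi^{-1}(b)$, $\pi^{-1}(b')$ and a connecting arc, with one small finger across $\pi^{-1}(b')$. In the model multi-diagram, any two generators of the same pair of systems are joined by a chain of small bigons. In each bigon, one coordinate over $U$ stays very near $\pi^{-1}(b)$ and the other stays away from it, so $\nabla=0$.

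In this model the Maslov index of a disc depends only on its ends. By (2.1), every disc therefore has $\nabla=0$. Every polygon class is obtained by splicing discs to a product class whose coordinates are separated in the same way. So it also has $\nabla=0$.

Finally, a sufficiently small perturbation of the roots, area form and curves changes neither the finitely many rigid moduli spaces nor their weights. These data can therefore also be varied in continuous families. ∎

### 2.4. The invariant $\mathcal H(L)$

A *bridge diagram* of $L$ is a pair $(a,b)$ of collections of arcs as above, with $b$ passing over $a$. With the plane suitably oriented, $(\pi^{-1}a,\pi^{-1}b)$ is a Heegaard diagram for
$$Y_L=-\Sigma(L)\#(S^1\times S^2)=-\Sigma(L\sqcup O).$$
Define $\mathcal H(L)=H_*CF(\pi^{-1}a,\pi^{-1}b)$. Multiplication by $t-1$ is injective on graded modules, so setting $t=1$ is exact. In particular, $\mathcal H(L)/(t-1)=\widehat{HF}(Y_L)$.

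For knots, the next statement is essentially due to Tweedy [T1].

**Proposition 2.2.** *The module $\mathcal H(L)$, with its relative gradings, $\mathrm{Spin}^c$ splitting and $H_1$-action, is independent of the bridge diagram.*

*Proof.* Two bridge diagrams of a link are related by isotopies, passing moves and stabilizations [Bi, W]. Lemma 2.1 handles isotopies. If $b''$ is obtained by passing $b'$ across $b$, then the two arc systems have a common slide, so the lemma handles passing moves too. Passing an arc across all the others moves it across $\infty$. Thus any region can be made the unbounded one.

A stabilization replaces the common endpoint $p_0$ of arcs $a_1,b_1$ by three roots in a tiny disc $\Delta$, joined by new arcs $b_{\rm new},a_{\rm new}$. We may assume that $p_0$ is adjacent to the unbounded region. Slide the lift of $a_1$ over that of $a_{\rm new}$, and the lift of $b_1$ over that of $b_{\rm new}$.

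The two resulting curves can be taken to be the old curves pushed off $\pi^{-1}(\Delta)$, each to whichever side we wish. Choose the sides so that the punctured torus $\pi^{-1}(\Delta)$ is attached in the region containing $z$. The two new curves meet once in this torus and meet no other curve.

This is a standard stabilization at the basepoint. Its holomorphic polygons are the old ones together with a constant coordinate. The old coordinates avoid $\pi^{-1}(\Delta)$, so the weights agree. ∎

The standard diagram of the $c$-component unlink consists of small translates. Hence
$$\mathcal H(\text{unlink})=V^{\otimes c}\otimes\mathbb F[t],\qquad \rho\text{ is constant on }V^{\otimes c}.\tag{2.2}$$

## 3. The cube, and the proof of Theorem A

### 3.1. Construction

We use a variant of Saltz's branched multi-diagrams [Sa]. Let $\mathcal D\subset\mathbb C$ be a diagram of $L$ with $\ell$ crossings.

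Around each crossing choose a small disc $U$. In it choose points $1,2,3,4$ in cyclic order on the four half-edges, with $1,3$ on the understrand. Choose at least one *short arc* in each edge and each crossingless circle of $\mathcal D$. The roots of $p$ are the chosen points and the endpoints of the short arcs.

Delete from $\mathcal D$ the short arcs and the crosses $[13]\cup[24]$. Let $\boldsymbol\alpha$ be the preimage of the remaining arcs. For $I\in\{\infty,0,1\}^\ell$, let $\boldsymbol\beta(I)$ consist of the preimages of the short arcs and two curves at each crossing:

* the preimage of a side of the triangle $123$, namely $[13]$ for $\infty$, and the side belonging to the corresponding resolution for $0$ or $1$;
* a curve $\epsilon$ as in a slide, whose image misses the triangle.

The second curve exists if the area form gives the triangle less than half the area of $U$, which we assume.

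Up to slides, $(\boldsymbol\alpha,\boldsymbol\beta(I))$ comes from a bridge diagram of the $I$-resolution. The three curves at a crossing form a standard surgery triple in a punctured torus. So this is a link surgery multi-diagram for the lifts of the crossing arcs in $Y_L$. Let
$$\mathcal C(\mathcal D)=\bigoplus_{I\in\{0,1\}^\ell}CF(\boldsymbol\alpha,\boldsymbol\beta(I))$$
with the weighted Ozsváth–Szabó differential. Let $\mathcal E^k$ be the spectral sequence of its cube filtration.

By Lemma 2.1(b), $H_*\mathcal C(\mathcal D)=\mathcal H(L)$. The product of the top generators $\Theta$ along either side of a square is the top generator of its diagonal, with weight $1$. The tori can therefore be graded so that the whole differential has $\delta$-degree $-1$.

At $t=1$ this is the Ozsváth–Szabó complex of $\mathcal D\sqcup O$. Its spectral sequence is $E^k(L)\otimes V$, compatibly with $q$ on the second page [B, Lemma 3.4 and §§5–6]. This proves part 3 of Theorem A.

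**Lemma 3.1.** *$(\mathcal E^1,d^1)=CKh(\mathcal D)\otimes\mathbb F[t]$, and $\delta$ agrees with the Khovanov $\delta$-grading up to a constant.*

*Proof.* The vertices are given by (2.2). At $t=1$, an edge map is the Khovanov edge map [OS2, §6], which is nonzero and homogeneous for $m$. The weighted edge map is homogeneous for $\delta$. By (2.2), it is therefore $t^j$ times the Khovanov map for a single $j\ge0$.

By the exact triangle, its cokernel embeds in $\mathcal H$ of a one-crossing diagram. That diagram represents an unlink, so the cokernel is torsion-free and $j=0$. The two $\delta$-gradings now change in the same way within each vertex and along each edge. ∎

Normalize $\delta$ to agree with the Khovanov grading, and put $q=2\delta+2h$. This proves part 1.

We record two consequences. First, $\mathcal H(L)/t$ embeds in $H_*(\mathcal C(\mathcal D)/t)$, to which $Kh(L)$ converges. Thus, in every degree,
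$$\dim(\mathcal H(L)/t)_\delta\le\dim Kh_\delta(L).\tag{3.1}$$
Second, a saddle is an edge direction in the cube of a diagram with one more crossing. Its triangle map on $\mathcal H$ therefore has the $\delta$-degree of the Khovanov saddle map. At $t=1$ it is the corresponding two-handle map.

### 3.2. Invariance

Each vertex complex has free homology, so it is the sum of its homology and a contractible complex. Cancel the contractible summands. Then $\mathcal C(\mathcal D)$ has underlying module $CKh(\mathcal D)\otimes\mathbb F[t]$. Its differential is the Khovanov differential plus terms raising $h$ by at least two.

Call an isomorphism of such complexes *unipotent* if it is the identity plus terms raising $h$. For now, regard the choices inside the crossing discs as part of the diagram.

**Lemma 3.2.** *Up to unipotent isomorphism and the usual grading shifts:*

*(a) $\mathcal C(\mathcal D)$ depends only on $\mathcal D\subset S^2$.*

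*(b) The face of the cube given by a partial resolution $\mathcal D'$ is $\mathcal C(\mathcal D')$.*

*(c) $\mathcal C(\mathcal D\sqcup O)=\mathcal C(\mathcal D)\otimes V$ if $O$ bounds a disc missing $\mathcal D$.*

*Proof.* Moving $\infty$ across an $\alpha$-arc is a sequence of $\alpha$-slides. Adding a short arc is a stabilization at the end of an existing short arc. By the proof of Proposition 2.2, it consists of slides allowed in Lemma 2.1(c) and a stabilization at the basepoint. This gives the equivalences in (a). For (b), undo the slide at each resolved crossing.

For (c), put $\infty$ next to $O$ and use one short arc on $O$. The multi-diagram is then a connected sum at the basepoint with the standard diagram of $S^1\times S^2$, and [B, Lemma 3.4] applies. The two summands have disjoint images in $\mathbb C$, so the new coordinate does not affect the weights.

At each vertex, these equivalences induce a graded, $H_1$-equivariant automorphism of $V^{\otimes c}\otimes\mathbb F[t]$. This module is generated by its unique top generator, so the automorphism is the identity. ∎

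**Lemma 3.3.** *Suppose $\mathcal D$ contains a tangle whose dotted Bar-Natan complex is homotopy equivalent to a single crossingless tangle without circles. Let $\mathcal D'$ be the result of making this replacement. Then there is a filtered map $\mathcal C(\mathcal D')\to\mathcal C(\mathcal D)$ inducing the corresponding isomorphism on $\mathcal E^2$.*

*Proof.* We lift Bar-Natan's delooping and Gaussian elimination [BN]. Resolve the crossings of the tangle, and call the number of $1$-resolutions the *level*. By Lemma 3.2, $\mathcal C(\mathcal D)$ is a sum of blocks, one for each object of the delooped tangle complex. Each block is a shift of $\mathcal C$ of the diagram obtained by inserting that object.

The differential consists of the internal differentials of the blocks and terms that raise the level. A component between adjacent levels is a chain map. Its leading term is the corresponding entry of the tangle complex.

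If that entry is invertible, the component $\varphi$ is an isomorphism of blocks. Cancel those two blocks using the contraction $H=\varphi^{-1}$. Let $e$ be the sum of all the other level-raising terms. Since $HeH=0$, the remaining differential changes by $eHe$, and the inclusion of the smaller complex is $1+He$.

The map $H$ lowers the level by one and lowers $h$ by at most one. Hence the inclusion is filtered, and $eHe$ raises both $h$ and the level. In particular, internal differentials are unchanged. On leading terms, this operation is Gaussian elimination in the tangle complex.

Repeat until no entry is invertible. Minimal tangle complexes are unique up to isomorphism, so only the block $\mathcal C(\mathcal D')$ remains. ∎

The lemma gives invariance under Reidemeister moves I and II. As in [B, §7.3], move III follows by applying it to the braid
$$\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$$
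and using move II. To compare two choices at a crossing, replace $\sigma$ by $\sigma\sigma^{-1}\sigma$, with the two choices at the outer crossings. Then cancel either adjacent pair. This proves part 2.

### 3.3. Homogeneity

Suppose $D^2,\dots,D^{k-1}$ have the conjectured degrees. We claim that
$$\mathcal E^k=E^k\otimes V\otimes\mathbb F[t]$$
as a bigraded module. This holds for $k=2$.

If it holds for $k$, parts 1 and 3 force
$$d^k=\sum_{j\ge0}t^j\,(D^k_j\otimes1),\qquad D^k=\sum_{j\ge0}D^k_j,$$
where $D^k_j$ has $q$-degree $2k-2-4j$. If $D^k$ also has the conjectured degree, only $j=0$ occurs, and the claim follows for $k+1$.

The component $D^k_j$ lowers $\delta$ by $1+2j$, which proves part 4. If $L$ is $q$-homogeneous, then $\mathcal E^\infty$ is free, and so is $\mathcal H(L)$. This proves part 5 and completes the proof of Theorem A. ∎

## 4. The link $T(6,-6)$

Let $K$ be the closure of $(\sigma_1\cdots\sigma_5)^{-6}$. Write $\overline{\mathcal H}$ for $\mathcal H$ modulo torsion. It is a free $\mathbb F[t]$-module that specializes to $\widehat{HF}$ at $t=1$.

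**Proposition 4.1.** *There is a torsion $\mathrm{Spin}^c$ structure $\mathfrak s_0$ on $Y_K$ such that:*

*(a) $\widehat{HF}(Y_K,\mathfrak s_0)$ is indecomposable as a Maslov-graded module over $\Lambda^*H_1(Y_K)$;*

*(b) $\rho$ is not constant on $\overline{\mathcal H}(K,\mathfrak s_0)/t$.*

Put $Y=-\Sigma(K)=\Sigma(T(6,6))$. The link $T(6,6)$ consists of six Hopf fibers. So $Y$ is the pullback of the Hopf bundle to the genus two surface $F$ that doubly covers $S^2$ with six branch points. Thus $Y=\partial X$, where $X$ is the disc bundle over $F$ of Euler number $-2$.

The manifolds $Y$ and $Y_K=Y\#(S^1\times S^2)$ each have two torsion $\mathrm{Spin}^c$ structures. We denote them by $\mathfrak s_0,\mathfrak s_1$.

### Proof of (a)

The manifold $-Y$ is $+2$ surgery on the genus two Borromean knot in $\#^4(S^1\times S^2)$. By [OS3, §9] (see also [JM]), this knot has
$$CFK^\infty=\Lambda^*H^1(F)\otimes\mathbb F[\mathsf U,\mathsf U^{-1}]$$
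with zero differential. The summand $\Lambda^k$ has Alexander and Maslov grading $k-2$. A class $\gamma\in H:=H_1(F;\mathbb F)$ acts by $\iota_\gamma+\mathsf U\cdot PD(\gamma)\wedge$.

In the mapping cone formula [OS4], the vertical map is an isomorphism for $s\ge2$, and the horizontal map is an isomorphism for $s\le-2$. Let $\mathfrak s_0$ correspond to even $s$. The projection of its cone onto $\widehat A_0=C\{\max(i,j)=0\}$ is then a quasi-isomorphism. The resulting map from $\widehat{HF}(-Y,\mathfrak s_0)$ is induced by triangle maps, so it commutes with the action of $H$.

Dualizing gives
$$\widehat{HF}(Y,\mathfrak s_0)=\Lambda^*H,$$
with $\Lambda^k$ in relative Maslov degree $|k-2|$. A class $\gamma$ acts by exterior multiplication on $\Lambda^0$ and $\Lambda^1$, and by zero on $\Lambda^2$. On $\Lambda^3$ and $\Lambda^4$ it acts by contraction, using the intersection form.

Choose a symplectic basis $\xi_1,\eta_1,\xi_2,\eta_2$ of $H$. The module is generated by its top degree, which has exactly three nonzero elements:
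$$e_-=1,\qquad e_+=\xi_1\wedge\eta_1\wedge\xi_2\wedge\eta_2,\qquad e_-+e_+.$$
Each generates a submodule containing
$$\omega=\xi_1\wedge\eta_1+\xi_2\wedge\eta_2\neq0.$$
Indeed, the submodules generated by $e_-$ and by $e_+$ each contain all of $\Lambda^2$, and $\xi_1\eta_1\cdot(e_-+e_+)=\omega$.

In a nontrivial graded splitting, each summand would contain one of these three elements. Both summands would then contain $\omega$, which is impossible. The same argument applies after tensoring with the cyclic module $\widehat{HF}(S^1\times S^2)$. ∎

### Proof of (b)

*Step 1: an upper bound.* Ren [Re, Theorem 2.1 and Corollary 2.2] gives lower bounds on the quantum degrees in $Kh(T(n,n);\mathbb Z)$. For $n=6$ they say that this homology vanishes for $\delta<6$. On the line $\delta=6$ it consists of two copies of $\mathbb Z$, at $(h,q)=(16,44)$ and $(18,48)$. This can also be read from his Figure 1.

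In the universal coefficient theorem, the Tor contribution to degree $\delta$ comes from degree $\delta-1$. So the same statement holds over $\mathbb F$. Taking mirrors and using (3.1),
$$\dim\big(\overline{\mathcal H}(K)/t\big)_{\delta\ge-6}\le2.\tag{4.1}$$

*Step 2: two saddles.* At one level of the closed braid, perform saddles between strands $1,2$ and between strands $3,4$. The result is
$$K'=T(2,-2)\sqcup O\sqcup O.$$
Its Khovanov homology lies in degrees $\delta\ge-2$. By (3.1), so does $\mathcal H(K')$.

Orient the six strands of $K'$ with signs $(+,-,+,-,+,+)$. Eight pairs of strands are oppositely oriented, and each pair crosses twice. So this diagram has $n_+=16$ positive crossings, whereas $K$ has none.

In the Khovanov complex,
$$\delta=\tfrac12\big(\#v_+-\#v_--|I|+n_+\big).$$
Hence the composite saddle map $\mathcal H(K)\to\mathcal H(K')$ has degree $-1+8=7$.

We have $Y_{K'}=\mathbb{RP}^3\#^3(S^1\times S^2)$. Follow the saddle map by the actions of the three circle factors. This gives a map
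$$G:\overline{\mathcal H}(K)\longrightarrow\overline{\mathcal H}(K')$$
of degree $4$.

*Step 3: $G$ is nonzero on both torsion summands.* It suffices to check this at $t=1$. The cobordism $W$ covering the saddles attaches two-handles along the lifts of the two saddle arcs. These are disjoint, homologically independent curves in a section of $Y$ over $F_0=F\setminus\text{disc}$. Their framings are the ones given by the section.

Write $X$ as $F_0\times D^2$ with a $(-2)$-framed two-handle along $\partial F_0\times\{0\}$. The handles of $W$ cancel two of the four one-handles of $F_0\times D^2$. They also surger the Seifert surface $F_0$ of this attaching circle to a disc, preserving its Seifert framing. Thus
$$X\cup W=X_{-2}\ \natural\ (S^1\times B^3)\ \natural\ (S^1\times B^3),$$
where $X_{-2}$ is the disc bundle over $S^2$ of Euler number $-2$.

Take the $\mathrm{Spin}^c$ structures on $X\cup W$ with $\langle c_1,[F]\rangle=0$ and $2$. They restrict to the two torsion structures on $Y$. For each, the map on $\widehat{HF}$ induced by $X_{-2}$ is nonzero, by the genus one calculation for surgery on the unknot. The one-handles contribute their top generators.

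Restriction $H^2(X\cup W)\to H^2(X)$ is an isomorphism, so the composition law [OS5] has just one term. Therefore the image of each $\widehat{HF}(Y,\mathfrak s_i)$ under $W$ contains a top generator of $\widehat{HF}(\mathbb{RP}^3\#^2(S^1\times S^2))$. Tensor it with the top generator of the extra $S^1\times S^2$. The product of the three circle actions is nonzero on the result, as required.

*Step 4: conclusion.* For $i=0,1$, choose a homogeneous $g_i\in\overline{\mathcal H}(K,\mathfrak s_i)$ of least $\delta$-degree with $G(g_i)\ne0$. By minimality, $g_i$ is not divisible by $t$. By Step 2, $\delta(g_i)+4\ge-2$. So both summands contribute to the left side of (4.1).

Suppose $\rho$ were constant on $\overline{\mathcal H}(K,\mathfrak s_0)/t$. Its top $\delta$-degree would then be its top Maslov degree, which has dimension two by the computation in (a). The left side of (4.1) would be at least three, a contradiction. ∎

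## 5. Twisted bands and endomorphisms

In this section $K$ is any link, with an $n$-bridge diagram $(a,b)$ in the left half-plane. Let $(\bar a,\bar b)$ be its reflection in the imaginary axis. We work in the double cover $S$ branched at all $4n$ endpoints, with $\boldsymbol\alpha=\pi^{-1}(a\cup\bar a)$.

Choose disjoint symmetric arcs $c_i$ joining an endpoint of $b_i$ to its reflection, with interiors missing $b\cup\bar b$. Put
$$\beta_i=\pi^{-1}(b_i),\qquad \bar\beta_i=\pi^{-1}(\bar b_i),\qquad \gamma_i=\pi^{-1}(c_i).$$
Let $U_i$ be disjoint disc neighborhoods of $b_i\cup c_i\cup\bar b_i$. In each $U_i$ choose a slide curve $\epsilon_i$ whose image misses a thin neighborhood of $b_i\cup c_i$.

Let $\gamma_{i,N}$ be the image of $\gamma_i$ under $2N$ Dehn twists along $\beta_i$, and let $\epsilon_i'$ be a small translate of $\epsilon_i$. Define the systems
$$\mathbf B=\{\beta_i,\epsilon_i\}_{i=1}^n,\qquad \mathbf B_N=\{\gamma_{i,N},\epsilon'_i\}_{i=1}^n.$$
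The system $\mathbf B$ is a slide of $\{\beta_i,\bar\beta_i\}$. The system $\mathbf B_N$ is also a slide of an arc system.

We define $K_N$ to be the link represented by $(\boldsymbol\alpha,\mathbf B_N)$. It is the band sum of $K$ and its mirror along the arcs $c_i$, with $N$ full twists in each band. The links $K_N$ and $K_{-N}$ are mirror images, so they have dual complexes. One has torsion in $\mathcal H$ exactly when the other does. We may therefore choose the handedness of the twists.

### 5.1. The endomorphism complex

Let $R=\mathbb F[T_1^{\pm1},\dots,T_n^{\pm1}]$. Give a polygon the additional weight
$$\prod_iT_i^{\,\gamma_i\cdot\partial_\alpha\phi}.$$
Lemma 2.1 continues to hold for moves of the $\beta$-curves, because the model polygons have no $\alpha$-boundary.

The total boundary of a domain is null-homologous. So in the diagram for $K$, and in $(\boldsymbol\alpha,\mathbf B)$, the exponent of $T_i$ also counts the passages of the $\beta_i$-boundary through the point $\theta_i=\beta_i\cap\gamma_i$. Let $P$ be the resulting free $R[t]$-complex for $K$.

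**Lemma 5.1.** *There is a homotopy equivalence $CF(\boldsymbol\alpha,\mathbf B;R)\simeq\mathrm{End}_{R[t]}(P)$.*

*Proof.* Undo the slides. The lifts of the imaginary axis now lie in the basepoint region. So the complex is the tensor product over $R[t]$ of the complexes of the two halves. The left complex is $P$.

Let $r$ be the lift of the reflection that exchanges the two lifts of the imaginary axis. It reverses the orientation of $S$. It acts freely on each $\gamma_i$, so it preserves the orientation of $\gamma_i$.

Use conjugate almost complex structures on the two halves. A disc from $\mathbf x$ to $\mathbf y$ with domain $Z$ then corresponds to a disc from $r\mathbf y$ to $r\mathbf x$ with domain $-r_*Z$. The two discs meet $\nabla$ equally often, and
$$\gamma_i\cdot(-r_*\partial_\alpha Z)=r_*\gamma_i\cdot\partial_\alpha Z=\gamma_i\cdot\partial_\alpha Z.$$
So the right complex is the dual of $P$. ∎

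### 5.2. Approximating twisted coefficients

The next argument is a version of the winding arguments used for large surgeries in [OS3].

After a small exact isotopy of $\boldsymbol\alpha$, choose thin annuli
$$A_i=\{(u,v)\}=\mathbb R/\mathbb Z\times[-1,1]$$
about $\beta_i=\{v=0\}$. Arrange that $\tau(u,v)=(-u,-v)$ and that the area form is $\kappa\,du\wedge dv$. Arrange also that $\boldsymbol\alpha$ meets $A_i$ in vertical segments, and that $\gamma_i$ meets it in a different vertical segment $\{u=0\}$. Then $\gamma_{i,N}\cap A_i$ is the spiral $u=\pm Nv$, smoothed at its ends.

Each point of $\boldsymbol\alpha\cap\gamma_{i,N}\cap A_i$ determines a *thin triangle* in the universal cover of $A_i$. Its sides lie on $\boldsymbol\alpha$, the spiral and $\beta_i$, and one vertex is $\theta_i=(0,0)$. All these triangles have the same orientation. Choose the handedness so that they are positive for the triple $(\boldsymbol\alpha,\mathbf B_N,\mathbf B)$.

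Let $\Theta$ consist of the points $\theta_i$ and the top points of $\epsilon_i'\cap\epsilon_i$. It is a cycle, since the small bigons cancel in pairs. Counting triangles with a corner at $\Theta$ defines an $\mathbb F[t]$-linear chain map
$$\Phi_N:CF(\boldsymbol\alpha,\mathbf B_N)\longrightarrow CF(\boldsymbol\alpha,\mathbf B;R).$$
The source is untwisted. The exponent of $T_i$ counts passages of the $\beta_i$-boundary through a point just beside $\theta_i$.

**Lemma 5.2.** *Every class in $H_*(CF(\boldsymbol\alpha,\mathbf B;R)/t)$ lies in the image of $H_*(CF(\boldsymbol\alpha,\mathbf B_N)/t)$ under $\Phi_N$ for all sufficiently large $N$.*

*Proof.* Let $\mathbf x$ be a generator of $(\boldsymbol\alpha,\mathbf B)$ and let $k\in\mathbb Z^n$. For large $N$, there is a unique generator $\mathbf x_k$ of $(\boldsymbol\alpha,\mathbf B_N)$ joined to $\mathbf x$ by a product of thin triangles of weight $T^k$. On the curves $\epsilon_i'$ we use the nearest-point triangles. Let $G_M$ be the span of the $\mathbf x_k$ with $|k|\le M$, in the supremum norm.

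*Areas.* Choose primitives of $\lambda$ on all curves, with those on $\mathbf B_N$ and $\mathbf B$ agreeing at $\Theta$. They define an action $\mathcal A$ on generators. The domain of a disc from $\mathbf x$ to $\mathbf y$, or of a triangle with corners $\mathbf x,\Theta,\mathbf y$, has area $\mathcal A(\mathbf x)-\mathcal A(\mathbf y)$.

A thin triangle reaching height $v$ has area $\kappa Nv^2/2$. So a coordinate at height $v$ on a spiral contributes $\kappa Nv^2/2+O(1)$ to the action. A coordinate on $\gamma_{i,N}\setminus A_i$ contributes $\kappa N/2+O(1)$. The error terms are bounded independently of $N$. In particular, all actions are uniformly bounded below.

Fix $M$. Let $Z\geq0$ be the domain of a disc or triangle starting at a generator of $G_M$. Its area is bounded as $N\to\infty$. For large $N$, all its corners on $\gamma_{i,N}$ lie in $|v|<1/2$.

The rest of $\gamma_{i,N}$ is connected, so it has a constant multiplicity $j$ in $\partial Z$. Suppose $j\ne0$. Along a vertical segment $\{u\}\times[1/2,1]$, the multiplicities of $Z$ then form a nonnegative arithmetic progression with about $N/2$ terms and nonzero step. This makes the area grow at least linearly in $N$. Hence $j=0$ for large $N$.

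*Comparison of domains.* Collapse each $\{|v|\le1/2\}$ vertically onto $\beta_i$, and collapse $\epsilon_i'$ onto $\epsilon_i$. This turns $Z$ into a nonnegative domain $\bar Z$ of $(\boldsymbol\alpha,\mathbf B)$. By admissibility there are only finitely many such domains. Let $c$ bound the exponents in their $T$-weights. This constant is independent of $M$ and $N$.

If $\bar Z\neq0$, it strictly lowers the action in $(\boldsymbol\alpha,\mathbf B)$. If $Z$ is a triangle and $\bar Z=0$, then $Z$ is supported in the annuli, so it is the product of thin triangles. That class has one holomorphic representative mod $2$, by the Riemann mapping theorem. It misses $\nabla$, because the annuli have disjoint images in $\mathbb C$.

Thus, for fixed $M$, large $N$ and $|k|\le M$, we have modulo $t$
$$\partial G_M\subset G_{M+c},\qquad 
\Phi_N(\mathbf x_k)=T^k\mathbf x+\sum_{\substack{\mathcal A(\mathbf y)<\mathcal A(\mathbf x)\\ |l-k|\le c}}n_{\mathbf y,l}\,T^l\mathbf y,
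\tag{5.1}$$
for some coefficients $n_{\mathbf y,l}\in\mathbb F$.

*Lifting a cycle.* Represent the given class by a cycle $\zeta$ whose exponents are bounded by $M_0$. We may take $M_0$ independent of the almost complex structure, since continuation maps also count nonnegative domains.

Let $g$ be the number of generators of $(\boldsymbol\alpha,\mathbf B)$. Take $N$ so large that (5.1) holds for all $M\le M_0+(g+1)c$. By descending induction on action, $\zeta=\Phi_N(\zeta')$ for some $\zeta'\in G_{M_0+gc}$.

The same triangular form shows that $\Phi_N$ is injective on $G_{M_0+(g+1)c}$. This subspace contains $\partial\zeta'$, and $\Phi_N(\partial\zeta')=\partial\zeta=0$. So $\zeta'$ is a cycle. ∎

**Proposition 5.3.** *Let $f_0$ be an $R$-linear chain endomorphism of $P/t$. There is an $N_0$ with the following property. If $\mathcal H(K_N)$ is torsion-free for some $N$ with $|N|\ge N_0$, then $f_0$ lifts to an $R[t]$-linear chain endomorphism of $P$.*

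*Proof.* By Lemmas 5.1 and 5.2, for large $N$ the class $[f_0]$ is the image of a class in $H_*(CF(\boldsymbol\alpha,\mathbf B_N)/t)$. If $\mathcal H(K_N)$ is torsion-free, that class lifts to $\mathcal H(K_N)$, by the long exact sequence for multiplication by $t$.

Applying $\Phi_N$ gives a chain endomorphism of $P$ whose reduction is homotopic to $f_0$. Since $P$ is free, the homotopy lifts to $P$. Subtracting its boundary makes the reduction equal to $f_0$. ∎

## 6. Proof of Theorem B

We split the filtration by lifting a projector, in the spirit of Deligne's degeneration criterion [D].

Take $K=T(6,-6)$ and $\mathfrak s_0$ as in Proposition 4.1. Put $Q=\overline{\mathcal H}(K,\mathfrak s_0)$. Choose a value $j$ taken by $\rho$ on $Q/t$.

Let $f_0$ be the projection of $P/t$ onto the $R$-span of the generators in $\mathfrak s_0$ with $\rho=j$. It is a chain map, because the differential preserves $\mathrm{Spin}^c$ structures and $\rho$. Take $N_0$ from Proposition 5.3, and suppose that $\mathcal H(K_N)$ is torsion-free for some $|N|\ge N_0$.

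Then $f_0$ lifts to a chain endomorphism $f$ of $P$. Keep only its component from the $\mathfrak s_0$ summand to itself that preserves both $\delta$ and $m$. Here each $T_i$ has degree zero in both gradings. This component is still a chain map lifting $f_0$.

Setting all $T_i=1$ gives an endomorphism of $Q$. We claim that it commutes with the $H_1$-action. The operators
$$\mathsf A_i=\left.\frac{d}{dT_i}\partial\,\right|_{T=1}$$
are the actions of the circles dual to the $\beta$-discs, and these circles generate $H_1(Y_K)$. Differentiating $\partial f=f\partial$ shows that $f$ commutes with each $\mathsf A_i$ up to homotopy. This proves the claim.

On $Q/t$, the endomorphism $f$ is the projection onto $\rho=j$. By Proposition 4.1(b), this projection is neither zero nor the identity.

The coefficients of the characteristic polynomial of $f$ on the free module $Q$ have degree zero in $\mathbb F[t]$, so they are constants. Reducing modulo $t$ shows that this polynomial is $x^a(x-1)^b$ with $a,b>0$.

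Now set $t=1$. The two generalized eigenspaces of $f$ split $\widehat{HF}(Y_K,\mathfrak s_0)$ into nonzero Maslov-graded $\Lambda^*H_1$-submodules. This contradicts Proposition 4.1(a).

Hence $\mathcal H(K_N)$ has torsion for every $|N|\ge N_0$. This is the failure of the anti-diagonal spectral sequence to collapse. By Theorem A(5), $K_N$ is not $q$-homogeneous. Finally, Szabó's $k$-th differential has bidegree $(k,2k-2)$. An isomorphism with his spectral sequence that preserved $q$ on $E^2$ would therefore make $K_N$ $q$-homogeneous, so none exists. ∎
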